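\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}

\title[Cusp Forms without Vanishing Fourier Coefficients]
{Cusp Forms without Vanishing Fourier Coefficients and Poincar\'e Series on Odd Unitary Groups}
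\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cG$ be the quasi-split special unitary group in $2n+1\ge 3$ variables attached to a CM field. At an explicit level we solve the non-vanishing problem for Fourier coefficients along maximal unipotent subgroups, for all discrete series and all characters at once. Every large discrete series, integrable or not, has a cuspidal realization in which no generic Fourier coefficient vanishes at any cusp. Hence the associated Poincar\'e series are non-zero for every index. For $SL_2(\bbZ)$ in weight $12$ the corresponding statement is Lehmer's conjecture. For imaginary quadratic fields we also construct infinitely many Hecke eigenforms without vanishing coefficients whose Galois monodromy group contains $SL_{2n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple Lie group which consists of the real points of an algebraic group over $\bbQ$, and let $\Gamma\subset G$ be a congruence subgroup. Let $U$ be the unipotent radical of a rational parabolic subgroup, and let $\chi$ be a unitary character of $U$ trivial on $\Gamma\cap U$. An automorphic form $\varphi$ for $\Gamma$ has the Fourier coefficient
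$$
\cF_{(\chi,U)}(\varphi)(g)=\int_{\Gamma\cap U\backslash U}\varphi(ug)\overline{\chi(u)}\,du,\qquad g\in G,
$$
where the quotient has volume one. A \emph{cuspidal realization} of a discrete series $\pi$ of $G$ is an embedding $h\mapsto\varphi_h$ of its Harish-Chandra module into the cusp forms for $\Gamma$. The basic problem is to decide for which $\pi$ and $\chi$ there is a cuspidal realization on which $\cF_{(\chi,U)}$ is non-zero. When $\pi$ is integrable, this amounts to deciding which Poincar\'e series vanish identically.

The known answers require the level or the weight to be large in terms of $\chi$. Khare, Larsen and Savin \cite[Theorem 4.5]{KLS} realized generic integrable discrete series in globally generic cusp forms. Mui\'c \cite{Muic} treated general pairs $(\chi,U)$, for integrable $\pi$ and for Hecke congruence subgroups whose level exceeds a bound depending on $\pi$ and $\chi$. With $\Gamma$ and $\pi$ fixed and $\chi$ arbitrary, the problem is open already for $SL_2(\bbZ)$ \cite[Chapter 3]{Iwaniec}, where in weight $12$ it is Lehmer's question whether Ramanujan's $\tau(m)$ can vanish \cite{Lehmer}. The $m$-th Poincar\'e series of large weight $k$ is non-zero for $m\le k^{2-\epsilon}$ by Rankin \cite{Rankin}, and for $m\le e^{k/50}$ by Jiang and Zhang \cite{JZ}. We know of no earlier example of a congruence subgroup and a discrete series for which non-vanishing has been proved for every index. In this paper we prove it for the quasi-split unitary groups in an odd number of variables.

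Let $F$ be a totally real field, $E$ a totally imaginary quadratic extension of $F$, and $\cO$ the ring of integers of $E$. Let $N=2n+1\ge3$, and let $\cG$ be the special unitary group of the $N\times N$ antidiagonal matrix with entries $1$. Then
$$
G=\cG(F\otimes\bbR)\simeq SU(n+1,n)^{[F:\bbQ]}.
$$
For $F=\bbQ$ and $n=1$ the group $\cG(F)\cap GL_N(\cO)$ is a Picard modular group. For a non-zero ideal $\fm$ of the integers of $F$, let $\Gamma(\fm)$ and $\Gamma_1(\fm)$ consist of the elements of $\cG(F)\cap GL_N(\cO)$ which modulo $\fm\cO$ are the identity and upper triangular unipotent, respectively. We call $(\Gamma,U)$ a \emph{pair of level $\fm$} in the following two cases:
\begin{itemize}
\item $\Gamma=\Gamma(\fm)$, and $U\subset G$ is the unipotent radical of any Borel subgroup defined over $F$;
\item $\Gamma=\Gamma_1(\fm)$, and $U$ consists of the upper triangular unipotent matrices in $G$.
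\end{itemize}
Let $\mathfrak d$ be the product of the primes of $F$ that ramify in $E$. If $F=\bbQ$ and $E\ne\bbQ(\sqrt{-1}),\bbQ(\sqrt{-3})$, put $\fm_0=\mathfrak d$. Otherwise put $\fm_0=\ell\mathfrak d$, where $\ell>n(2n+1)+1$ is any prime number that splits completely in $E$ and does not divide its class number. Our main result is the following (see Theorem \ref{main}).

\begin{Thm}\label{intro-main}
Let $\fm$ be divisible by $\fm_0$, and let $\Gamma$ be $\Gamma(\fm)$ or $\Gamma_1(\fm)$. Every large discrete series of $G$ has a cuspidal realization $h\mapsto\varphi_h$ for $\Gamma$ such that
$$
\cF_{(\chi,U)}(\varphi_h)\neq0
$$
for every $h\ne0$, every pair $(\Gamma,U)$ of level $\fm$, and every generic character $\chi$ of $U$ trivial on $\Gamma\cap U$.
\end{Thm}

We say that such a realization \emph{has no vanishing coefficients}. The level is independent of both $\pi$ and $\chi$, and integrability is not assumed. A cuspidal realization can have a non-zero $(\chi,U)$-coefficient only if $\pi$ is large and $\chi$ is generic, so for these pairs $(\Gamma,U)$ the theorem solves the problem completely. For integrable $\pi$ it gives the following (see Theorem \ref{poincare}).

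\begin{Cor}
Let $(\Gamma,U)$ and $\chi$ be as in Theorem \ref{intro-main}. Let $c$ be a matrix coefficient, finite under a maximal compact subgroup, of a large integrable discrete series. Put $\Phi(g)=\int_Uc(ug)\overline{\chi(u)}\,du$. Then the Poincar\'e series $\sum_{\gamma\in\Gamma\cap U\backslash\Gamma}\Phi(\gamma g)$ vanishes identically only if $\Phi$ does.
\end{Cor}

The forms in Theorem \ref{intro-main} are built from Hecke characters. The phenomenon is not confined to them: the analogue of Lehmer's conjecture also holds for many eigenforms that do not come from any smaller group (see Theorem \ref{general}).

\begin{Thm}\label{intro-general}
Let $F=\bbQ$. Infinitely many large discrete series of $SU(n+1,n)$ have a cuspidal realization for $\Gamma_1(\mathfrak d)$ which has no vanishing coefficients and consists of Hecke eigenforms whose Galois representation has algebraic monodromy group containing $SL_N$. The same holds for $\Gamma(\mathfrak d)$.
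\end{Thm}

There are explicit examples without complex multiplication as well. The lift of $\Sym^{2n}\Delta$ to $SU(n+1,n)$ over $\bbQ(\sqrt{-1})$ has no vanishing coefficients, whether or not Lehmer's conjecture is true (Theorem \ref{delta}).

\vskip .1in
We explain why these groups behave differently from $SL_2$. The Fourier coefficients of an eigenform are products of irreducible characters evaluated at Frobenius elements. For $SL_2$ no congruence can show that they are all non-zero, because complex conjugation has trace zero and Frobenius elements approximate it. For an odd unitary group, the primes whose Frobenius is near a complex conjugation are inert in $E$. At an inert prime the coefficients are characters of $Sp_{2n}$, evaluated at eigenvalues of the \emph{square} of Frobenius, and this square is near the identity. So it suffices to find forms whose Galois representation over $E$ stays $\ell$-adically near the identity, together with a neighborhood of the identity in which no irreducible character vanishes. Such a neighborhood is not visible modulo a fixed power of $\ell$, since the degrees of the characters are divisible by arbitrarily high powers of $\ell$. It is provided by Lemma \ref{ladic}.

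Several ingredients are due to others. The bare existence of a generic realization of each large discrete series of a unitary group is a known consequence of the descent of Ginzburg, Rallis and Soudry \cite{GRS} and the classification of Mok \cite{Mok}. What we add is the simultaneous non-vanishing at a fixed level. The statements left open in \cite{Mok} are supplied by \cite{AGIKMS} and \cite{HD}. The use of congruences to prove non-vanishing goes back to Lehmer \cite{Lehmer}. Lemma \ref{ladic} is an $\ell$-adic reading of the classical expansion behind Weyl's dimension formula. In Theorem \ref{intro-general} we follow Bella\"iche and Chenevier \cite{BC} in deforming a special automorphic form on an eigenvariety to obtain general ones. Our method says nothing about Lehmer's original question, and we treat only minimal parabolic subgroups.

Sections \ref{char} and \ref{local} are local. Section \ref{global} gives a criterion for a realization to have no vanishing coefficients. Theorems \ref{intro-main} and \ref{intro-general} are deduced from it in Sections \ref{hecke} and \ref{families}, and Section \ref{app} contains the applications. The appendix proves an Iwasawa decomposition at the ramified places.

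\section{On Certain Values of Irreducible Characters}\label{char}

In this section $\widehat H$ is $GL_N$ or $Sp_{2n}$. Its diagonal torus has rank $r=N$ or $r=n$, and its Weyl group $W$ acts on $\bbZ^r$ by permutations or by signed permutations. In the two cases we put, respectively,
\begin{align*}
D(Y)&=\prod_{i<j}(Y_i-Y_j), & \rho&=(N-1,\dots,1,0),\\
D(Y)&=\prod_iY_i\prod_{i<j}(Y_i^2-Y_j^2), & \rho&=(n,\dots,2,1).
\end{align*}
The degree $R$ of $D$ is at most $n(2n+1)$. For a dominant weight $\lambda\in\bbZ^r$ let $\ch_\lambda$ be the character of the irreducible representation $V_\lambda$. It is a Laurent polynomial with integer coefficients. We write $\langle\ ,\ \rangle$ for the standard pairing and put
$$
A_\mu(Y)=\sum_{w\in W}\det(w)\,e^{\langle w\mu,Y\rangle}.
$$
Weyl's formulas read $\ch_\lambda(e^Y)A_\rho(Y)=A_{\lambda+\rho}(Y)$ and $\dim V_\lambda=D(\lambda+\rho)/D(\rho)$.

\begin{Def}
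An element $x$ of the diagonal torus of $\widehat H$ is zero-free if $\ch_\lambda(x)\ne0$ for every dominant $\lambda$.
\end{Def}

This property is preserved by any field isomorphism $\iota:\bbC\to\overline\bbQ_\ell$.

\begin{Lem}\label{ladic}
Let $\ell>n(2n+1)+1$ be a prime. Let $x\in\overline\bbQ_\ell^{\,r}$ satisfy $|x_i-1|\le|\ell|$ for all $i$. Then $|\ch_\lambda(x)|=|\dim V_\lambda|$ for every dominant $\lambda$, where $|\ |$ is the $\ell$-adic absolute value. In particular $x$ is zero-free.
\end{Lem}
\begin{proof}
The polynomial $P_j(X,Y)=\sum_w\det(w)\langle wX,Y\rangle^j\in\bbZ[X,Y]$ is anti-invariant under $W$ in $X$ and in $Y$ separately. It is therefore divisible by $D(X)D(Y)$. This divisor is primitive, so by Gauss's lemma
$$
P_j(X,Y)=D(X)D(Y)Q_j(X,Y),\qquad Q_j\in\bbZ[X,Y].
$$
Here $Q_j=0$ for $j<R$, and otherwise $Q_j$ is homogeneous of degree $j-R$ in each of $X$ and $Y$. Thus, for $\mu\in\bbZ^r$,
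$$
A_\mu(Y)=D(\mu)D(Y)u_\mu(Y),\qquad u_\mu(Y)=\sum_{j\ge R}\frac{Q_j(\mu,Y)}{j!}.
$$
By the denominator formula, the lowest term of $A_\rho(Y)$ is $aD(Y)$ with $a=1$ or $a=2^n$. So the constant $Q_R/R!$ equals $a/D(\rho)$. The prime factors of $a$ and $D(\rho)$ are at most $2n$, so this constant is an $\ell$-adic unit.

Let $|Y_i|\le|\ell|$ for all $i$, and let $j>R$. The $j$-th term of $u_\mu(Y)$ has valuation at least
$$
(j-R)-\frac{j-1}{\ell-1}.
$$
This tends to infinity with $j$. It is positive because $j-1\le R(j-R)$ and $R<\ell-1$. Hence $u_\mu$ converges on the polydisc $|Y_i|\le|\ell|$, and $|u_\mu(Y)|=1$ there, for every $\mu\in\bbZ^r$.

Cancelling $D(Y)$ from the character formula gives the identity of formal power series
$$
\ch_\lambda(e^Y)\,u_\rho(Y)=\dim V_\lambda\cdot u_{\lambda+\rho}(Y).
$$
All three series converge on the polydisc. Since $\ell>2$, we can write $x=e^Y$ with $Y$ in the polydisc, and the lemma follows.
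\end{proof}

We also need two elementary sources of zero-free elements.

\begin{Lem}\label{elementary}
\begin{itemize}
\item[(i)] Let $\widehat H=GL_N$. If $|x_1|,\dots,|x_N|$ are distinct for some non-Archimedean absolute value, then $x$ is zero-free.
\item[(ii)] Let $q\in\bbC^\times$ be $1$ or not a root of unity. Then $q^\rho=(q^{\rho_1},\dots,q^{\rho_r})$ is zero-free.
\end{itemize}
\end{Lem}
\begin{proof}
(i) We may assume $|x_1|>\dots>|x_N|$. The monomial $x^\lambda$ has coefficient $1$ in $\ch_\lambda$. Every other weight of $V_\lambda$ is $\lambda$ minus a sum of positive roots, so its term has strictly smaller absolute value.

(ii) The case $q=1$ is clear. Otherwise write $q=e^s$ and $\mu=\lambda+\rho$. We have $A_\mu(s\rho)=A_\rho(s\mu)$. By the denominator formula this is a power of $q$ times $\prod_{\alpha>0}(1-q^{-\langle\alpha,\mu\rangle})$, and the integers $\langle\alpha,\mu\rangle$ are positive. So $A_\mu(s\rho)\ne0$, and hence $\ch_\lambda(q^\rho)\ne0$.
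\end{proof}

\section{On Certain Generic Representations of Unitary Groups}\label{local}

Let $\cH\supset\cG$ be the full unitary group over $F$. Let $\cU_0$ be its subgroup of upper triangular unipotent matrices, $B^-$ its lower triangular subgroup, and $T$ its diagonal torus. The elements of $T$ are
$$
t=\operatorname{diag}(t_1,\dots,t_n,t_0,\bar t_n^{\,-1},\dots,\bar t_1^{\,-1}),\qquad t_0\bar t_0=1.
$$
The abelianization of $\cU_0$ is given by $u\mapsto(u_{1,2},\dots,u_{n,n+1})$. A character of $\cU_0(F_v)$, or of $\cU_0(F)\backslash\cU_0(\bbA_F)$, is obtained by applying a fixed non-trivial additive character of $F_v$, or of $F\backslash\bbA_F$, to $\Tr_{E/F}\sum_{i=1}^na_iu_{i,i+1}$. Here the $a_i$ lie in $E\otimes F_v$, or in $E$. The character is \emph{generic} if all $a_i$ are invertible. Conjugation by $t$ multiplies the coordinates by $t_1/t_2,\dots,t_{n-1}/t_n,t_n/t_0$. Hence, locally and globally, all pairs consisting of a maximal unipotent subgroup and a generic character are conjugate under the rational points of $\cH$. In particular the notion of a generic representation of $\cH$ involves no choices. The Whittaker functional of an irreducible representation is unique up to a scalar \cite{Shalika}.

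Let $v$ be real, and fix an embedding $E\to\bbC$ above it. The $L$-packets of discrete series of $\cH(F_v)=U(n+1,n)$ are indexed by integers $k_1>\dots>k_N$, the parameter restricting to $\bigoplus_j(z/\bar z)^{k_j}$ on $\bbC^\times$. A discrete series is generic if and only if it is large \cite{Kostant}, and it is large if and only if all simple roots of its chamber are non-compact \cite[Theorem 6.2]{Vogan}. This forces the coordinates belonging to $U(n+1)$ and to $U(n)$ to alternate, so each packet has exactly one large member. It remains irreducible on $SU(n+1,n)$, since $U(n+1,n)$ is the product of that group and the center. For $k=(k_{v,j})_{v\mid\infty}$ let $\pi(k)$ be the resulting representation of $G$. Every large discrete series of $G$ is of the form $\pi(k)$.

For the rest of the section $v$ is finite. Let $\cO_v$ be the ring of integers of $E\otimes F_v$, and put $K_v=\cH(F_v)\cap GL_N(\cO_v)$. Define $K_v(\fm)\subset K_{1,v}(\fm)\subset K_v\cap\cG(F_v)$ by the congruences that define $\Gamma(\fm)$ and $\Gamma_1(\fm)$. The group $K_v$ normalizes $K_v(\fm)$, and it acts transitively on the Borel subgroups defined over $F_v$ (Lemma \ref{iwasawa}). For a unitary character $\mu$ of $T(F_v)$, the normalized induced representation $I(\mu)=\operatorname{Ind}_{B^-(F_v)}^{\cH(F_v)}\mu$ is semisimple and has exactly one generic summand, which we denote by $\sigma(\mu)$.

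Suppose that $v$ is unramified in $E$ and that $\mu$ is unramified. We attach to $\mu$ an element $x(\mu)$, and to $t\in T(F_v)$ a weight $\lambda(t)$, as follows.
\begin{itemize}
\item If $v$ splits, then $\cH(F_v)\simeq GL_N(F_v)$. We take $\widehat H=GL_N$, we let $x(\mu)$ be the Satake parameter, and we let $\lambda(t)$ be the vector of valuations of the $N$ diagonal entries.
\item If $v$ is inert, then $\mu(t)=\prod_{i=1}^nx_i^{\val t_i}$. We take $\widehat H=Sp_{2n}$, $x(\mu)=(x_1,\dots,x_n)$ and $\lambda(t)=(\val t_1,\dots,\val t_n)$.
\end{itemize}
Let $\psi_v$ be an unramified generic character of $\cU_0(F_v)$, let $\Omega\neq0$ be the $\psi_v$-Whittaker functional of $I(\mu)$, and let $e_v\ne0$ be fixed by $K_v$. The formula of Casselman and Shalika \cite[Theorem 5.4]{CS} states that
\begin{equation}\label{CS}
\Omega(t\cdot e_v)=C(\mu)\,\delta(t)^{1/2}\ch_{\lambda(t)}(x(\mu))\qquad\text{for $\lambda(t)$ dominant}.
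\end{equation}
Here $\delta$ is the modulus character of $T\cU_0$, and $C(\mu)\neq0$ because $\mu$ is unitary. For example, if $n=1$ and $v$ is inert, the character in \eqref{CS} is $(x^{m+1}-x^{-m-1})/(x-x^{-1})$ with $m=\val t_1$. Taking $t=1$ shows that $e_v\in\sigma(\mu)$.

\begin{Lem}\label{good}
Let $v$ and $\mu$ be unramified, with $\mu$ unitary and $x(\mu)$ zero-free. Let $U_v\subset\cH(F_v)$ be a maximal unipotent subgroup, and let $\chi_v$ be a generic character of $U_v$ trivial on $U_v\cap K_v$. Then the $\chi_v$-Whittaker functional of $\sigma(\mu)$ does not vanish on $e_v$.
\end{Lem}
\begin{proof}
After conjugating by $K_v$ we may assume $U_v=\cU_0(F_v)$. Write $\chi_v(u)=\psi_v(tut^{-1})$ with $t\in T(F_v)$. The functional in question is $e\mapsto\Omega(t\cdot e)$. The triviality of $\chi_v$ on $U_v\cap K_v$ means that $\lambda(t)$ is dominant. Now apply \eqref{CS}.
\end{proof}

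At the places dividing the level, no condition like zero-freeness is needed.

\begin{Lem}\label{bad}
Let $v\mid\fm$, and let $\mu$ be unitary and trivial on $T(F_v)\cap K_v(\fm)$. Let either $L_v=K_v(\fm)$ and $U_v$ be any maximal unipotent subgroup of $\cH(F_v)$, or $L_v=K_{1,v}(\fm)$ and $U_v=\cU_0(F_v)$. Let $\chi_v$ be a generic character of $U_v$ trivial on $U_v\cap L_v$. Then the $\chi_v$-Whittaker functional is non-zero on $\sigma(\mu)^{L_v}$.
\end{Lem}
\begin{proof}
Conjugating by $K_v$ in the first case, we may assume $U_v=\cU_0(F_v)$. An element $g\in L_v$ is upper triangular unipotent modulo $\fm$. So it factors in $GL_N(\cO_v)$ as $g=bu$, with $b\equiv1\pmod\fm$ lower triangular and $u$ upper triangular unipotent. The involution defining $\cH$ preserves both triangular groups, and the factorization is unique. Therefore $b,u\in\cH(F_v)$, and then $b\in K_v(\fm)$ and $u\in L_v$. Thus
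$$
L_v=(B^-(F_v)\cap K_v(\fm))\cdot(U_v\cap L_v).
$$
By the hypothesis on $\mu$, there is an $L_v$-invariant function $f\in I(\mu)$ with support $B^-(F_v)L_v$ and with $f(1)=1$. It is supported in the open cell, and its restriction to $U_v$ is the characteristic function of $U_v\cap L_v$. On such functions the Whittaker functional of $I(\mu)$ is the Jacquet integral \cite[\S1]{CS}, and
$$
\int_{U_v}f(u)\overline{\chi_v(u)}\,du=\operatorname{vol}(U_v\cap L_v)\ne0.
$$
The functional kills the non-generic summands of $I(\mu)$. Hence it is non-zero on the projection of $f$ to $\sigma(\mu)$.
\end{proof}

\section{Preliminaries on Descent and a Criterion for Non-vanishing}\label{global}

A unitary cuspidal representation of $GL_d(\bbA_E)$ is \emph{conjugate orthogonal} if its partial Asai $L$-function has a pole at $s=1$. For odd $d$ this holds exactly when the representation is conjugate self-dual and its central character is trivial on $\bbA_F^\times$. By a \emph{parameter} we mean an isobaric representation $\Pi$ of $GL_N(\bbA_E)$ which is a sum of pairwise distinct conjugate orthogonal cuspidal representations. We use the following known theorem.

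\begin{Thm}[{\cite[Theorem 3.1]{GRS}, \cite[Theorem 2.5.2 and \S9]{Mok}}]\label{descent}
For each parameter $\Pi$ there is a globally generic irreducible cuspidal representation $\sigma$ of $\cH(\bbA_F)$ whose standard base change is $\Pi$. At every place $v$ above which $\Pi$ is tempered, $\sigma_v$ lies in the $L$-packet whose base change is the component of $\Pi$ at $v$.
\end{Thm}

We also use two properties of the local correspondence. An $L$-parameter of $\cH(F_v)$ is determined by its base change \cite[\S2.2]{Mok}. The packet of a parameter that comes from a unitary character $\mu$ of $T(F_v)$ consists of the summands of $I(\mu)$ \cite[\S3.4]{Mok}.

\begin{Def}\label{level}
Let $\fm$ be divisible by $\mathfrak d$. A parameter $\Pi$ has weight $k$ and level $\fm$ if the following hold.
\begin{itemize}
\item[(a)] Above each real place $v$, the parameter of $\Pi$ is $\bigoplus_j(z/\bar z)^{k_{v,j}}$, with integers $k_{v,1}>\dots>k_{v,N}$.
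\item[(b)] At each finite place $w$ of $E$, the representation $\Pi_w$ is induced from $N$ unitary characters. They are unramified, except that they may be tamely ramified if $w$ divides $\fm$ and is split over $F$.
\end{itemize}
\end{Def}

\begin{Lem}\label{components}
Let $\Pi$ have weight $k$ and level $\fm$, and let $\sigma$ be as in Theorem \ref{descent}. Then $\sigma_\infty|_G\simeq\pi(k)$. For finite $v$ we have $\sigma_v\simeq\sigma(\mu_v)$, where $\mu_v$ is unitary, unramified if $v\nmid\fm$, and trivial on $T(F_v)\cap K_v(\fm)$ if $v\mid\fm$.
\end{Lem}
\begin{proof}
Each $\sigma_v$ is generic. This gives the assertion at infinity, and the assertion at split places is clear. Let $v$ be finite and non-split, with $w\mid v$. The Satake parameter of $\Pi_w$ is stable under inversion and $N$ is odd. So it can be written as
\begin{equation}\label{satake}
(x_1,\dots,x_n,\varepsilon,x_n^{-1},\dots,x_1^{-1}),\qquad\varepsilon=\pm1.
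\end{equation}
The central character $\nu(y)=\varepsilon^{\val y}$ of $\Pi_w$ is trivial on $F_v^\times$. In particular $\varepsilon=1$ if $v$ is inert. By Hilbert's Theorem 90 we can define
$$
\mu_v(t)=\nu(y)\prod_{i=1}^nx_i^{\val t_i},\qquad\text{where } t_0=y/\bar y.
$$
The parameter coming from $\mu_v$ has base change $\Pi_w$, so $\sigma_v\simeq\sigma(\mu_v)$. If $t\in K_v$ has determinant one, we can take for $y$ the unit $\bar t_1\cdots\bar t_n$, and so $\mu_v(t)=1$.
\end{proof}

For $v\nmid\fm$ we put $x_v(\Pi)=x(\mu_v)$. This is the Satake parameter of $\Pi_w$ if $v$ splits, and it is the vector $(x_1,\dots,x_n)$ of \eqref{satake} if $v$ is inert.

\begin{Prop}\label{criterion}
Let $\Pi$ be a parameter of weight $k$ and level $\fm$ such that $x_v(\Pi)$ is zero-free for all finite $v\nmid\fm$. Let $\Gamma$ be $\Gamma(\fm)$ or $\Gamma_1(\fm)$. Then $\pi(k)$ has a cuspidal realization for $\Gamma$ with no vanishing coefficients. It consists of restrictions to $G$ of forms in $\sigma$ that are spherical outside $\fm$.
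\end{Prop}
\begin{proof}
Let $L=\prod_vL_v$, with $L_v=K_v(\fm)$ or $K_{1,v}(\fm)$, so that $\Gamma=\cG(F)\cap L$. Put
$$
V=\bigotimes_{v\mid\fm}\sigma_v^{L_v}\otimes\bigotimes_{v\nmid\fm\infty}\bbC e_v.
$$
This space is finite-dimensional, because the product of $L_v$ and the center is open in $\cH(F_v)$.

Let $(\Gamma,U)$ be a pair of level $\fm$, with $U=\cU(F\otimes\bbR)$, and let $\chi$ be a generic character trivial on $\Gamma\cap U$. The image of $\Gamma\cap U$ in the abelianization of $\cU(F)$ is a lattice, so the coefficients $a_i$ of $\chi$ lie in $E$. Hence $\chi$ is the Archimedean component of a generic character $\tilde\chi$ of $\cU(F)\backslash\cU(\bbA_F)$. The finite part of $\tilde\chi$ is trivial on $\Gamma\cap U$. By strong approximation it is then trivial on $\cU(F_v)\cap L_v$ for each finite $v$.

Since $\sigma$ is globally generic, the functional
$$
\Lambda_{U,\chi}(\varphi)=\int_{\cU(F)\backslash\cU(\bbA_F)}\varphi(u)\overline{\tilde\chi(u)}\,du
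$$
is non-zero on some pure tensor in $\sigma$. Almost all components of this tensor are the vectors $e_v$. By local uniqueness we may replace the remaining finite components, one at a time, by any vectors on which the local Whittaker functionals are non-zero. Lemmas \ref{good}, \ref{bad} and \ref{components} therefore show that
$$
V_{U,\chi}=\{e\in V:\ \Lambda_{U,\chi}(h\otimes e)=0\text{ for all }h\in\sigma_\infty\}
$$
is a proper subspace of $V$. There are only countably many $(U,\chi)$, so we can choose $e\in V$ outside all these subspaces.

For $h$ in the Harish-Chandra module of $\sigma_\infty$, let $\varphi_h$ be the restriction of $h\otimes e$ to $G$. By strong approximation for unipotent groups, $\varphi_h$ is a cusp form for $\Gamma$, and
$$
\cF_{(\chi,U)}(\varphi_h)(1)=\Lambda_{U,\chi}(h\otimes e).
$$
So the vectors $h$ with $\cF_{(\chi,U)}(\varphi_h)=0$ form a proper submodule of the irreducible Harish-Chandra module of $\pi(k)$. This submodule is zero, for every $(U,\chi)$.
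\end{proof}

\section{On a Construction of Certain Hecke Characters}\label{hecke}

We now produce parameters of arbitrary weight to which Proposition \ref{criterion} applies.

\begin{Lem}\label{eta}
Let $\ell$ be an odd prime which splits completely in $E$ and does not divide the class number $h_E$. Fix $\iota:\bbC\simeq\overline\bbQ_\ell$. For each embedding $\tau:E\to\bbC$ there is a unitary character $\eta_\tau$ of $\bbA_E^\times/E^\times\bbA_F^\times$ with the following properties.
\begin{itemize}
\item[(i)] Its Archimedean component is $y\mapsto\tau(y/\bar y)$.
\item[(ii)] It is unramified outside $\ell$ and at most tamely ramified above $\ell$.
\item[(iii)] We have $\iota\eta_\tau(E_w^\times)\subset1+\ell\bbZ_\ell$ for every finite $w\nmid\ell$.
\end{itemize}
\end{Lem}
\begin{proof}
The embedding $\iota\tau$ extends to a homomorphism $E\otimes\bbQ_\ell\to\bbQ_\ell$. Let $[\ ]$ be the projection of $\bbZ_\ell^\times$ onto $1+\ell\bbZ_\ell$ whose kernel is the group of roots of unity. For an idele $y$, choose a generator $\alpha\in E^\times$ of the ideal of $y^{h_E}$. Put $u=y_\ell^{h_E}/\alpha\in(\cO\otimes\bbZ_\ell)^\times$ and
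$$
r(y)=[\iota\tau(u/\bar u)]^{1/h_E}\in1+\ell\bbZ_\ell.
$$
This does not depend on $\alpha$, because $\epsilon/\bar\epsilon$ is a root of unity for every $\epsilon\in\cO^\times$. So $r$ is a homomorphism. It is trivial on $E^\times$, on the Archimedean ideles and on the units away from $\ell$. On $(\cO\otimes\bbZ_\ell)^\times$ it equals $[\iota\tau(y/\bar y)]$. Moreover $r(\bar y)=r(y)^{-1}$. Since $1+\ell\bbZ_\ell$ is torsion-free, $r$ is trivial on $\bbA_F^\times$. Define
$$
\eta_\tau(y)=\iota^{-1}\bigl(r(y)\,\iota\tau(\bar y_\ell/y_\ell)\bigr)\cdot\tau(y_\infty/\bar y_\infty).
$$
This is trivial on $E^\times\bbA_F^\times$, on the units away from $\ell$, and on $1+\ell(\cO\otimes\bbZ_\ell)$. Hence it is continuous and satisfies (i)--(iii). It is unitary because $\bbA_E^\times/E^\times\bbA_F^\times$ is compact.
\end{proof}

Over $\bbQ$ the auxiliary prime can usually be avoided.

\begin{Lem}\label{etaQ}
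Let $E\subset\bbC$ be imaginary quadratic with $\cO^\times=\{\pm1\}$. There is an everywhere unramified unitary character $\eta$ of $\bbA_E^\times/E^\times\bbA_\bbQ^\times$ with Archimedean component $z/\bar z$. Its value at an inert prime is $1$, and its value at a split prime is an algebraic number which is not a unit.
\end{Lem}
\begin{proof}
The rule $(\alpha)\mapsto\bar\alpha/\alpha$ defines a character of the group of principal ideals which is trivial on the ideals coming from $\bbQ$. Extend it to a character $\xi$ of the group of all fractional ideals, and put $\eta(y)=\xi((y))\,y_\infty/\bar y_\infty$. An inert prime is an ideal coming from $\bbQ$. If $\mathfrak p$ is split and $\mathfrak p^{h_E}=(\alpha)$, then $\xi(\mathfrak p)^{h_E}=\bar\alpha/\alpha$ is not a unit at $\mathfrak p$.
\end{proof}

\begin{Thm}\label{main}
Let $\fm$ be divisible by $\fm_0$, let $\Gamma$ be $\Gamma(\fm)$ or $\Gamma_1(\fm)$, and let $\pi$ be a discrete series of $G$.
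\begin{itemize}
\item[(i)] If $\pi$ is large, it has a cuspidal realization for $\Gamma$ with no vanishing coefficients.
\item[(ii)] Let $(\Gamma,U)$ be a pair of level $\fm$, and let $\chi$ be a unitary character of $U$ trivial on $\Gamma\cap U$. Then $\pi$ has a cuspidal realization for $\Gamma$ on which $\cF_{(\chi,U)}$ is non-zero if and only if $\pi$ is large and $\chi$ is generic.
\end{itemize}
\end{Thm}
\begin{proof}
(i) Write $\pi=\pi(k)$. Suppose first that $\fm_0=\ell\mathfrak d$. Let $\tau_v$ be the chosen embedding of $E$ above the real place $v$, and put
$$
\eta_j=\prod_{v\mid\infty}\eta_{\tau_v}^{k_{v,j}},\qquad\Pi=\eta_1\boxplus\dots\boxplus\eta_N.
$$
The $\eta_j$ are trivial on $\bbA_F^\times$ and have distinct Archimedean components. By Lemma \ref{eta}, $\Pi$ is a parameter of weight $k$ and level $\fm$, and for $v\nmid\fm$ all coordinates of $\iota x_v(\Pi)$ lie in $1+\ell\bbZ_\ell$. So $x_v(\Pi)$ is zero-free by Lemma \ref{ladic}.

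Suppose next that $F=\bbQ$ and $\cO^\times=\{\pm1\}$. Take $\Pi=\eta^{k_1}\boxplus\dots\boxplus\eta^{k_N}$ with $\eta$ as in Lemma \ref{etaQ}. At an inert prime $x_p(\Pi)$ is the identity, which is zero-free. At a split prime $x_p(\Pi)=(x^{k_1},\dots,x^{k_N})$, where $|x|\ne1$ for some non-Archimedean absolute value. This is zero-free by Lemma \ref{elementary}(i).

In both cases Proposition \ref{criterion} gives the assertion.

(ii) Sufficiency follows from (i). A character $\chi$ which is not generic has some coefficient $a_i\in E$ equal to zero. It is then trivial on the unipotent radical of a maximal parabolic subgroup defined over $F$, so $\cF_{(\chi,U)}$ kills all cusp forms. If $\chi$ is generic and $\cF_{(\chi,U)}$ is non-zero on a cuspidal realization of $\pi$, we obtain a non-zero continuous Whittaker functional on the smooth vectors of $\pi$. Hence $\pi$ is large \cite{Kostant}.
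\end{proof}

\section{On Certain Families of Cusp Forms with Large Monodromy}\label{families}

In this section $F=\bbQ$, and $E$ is any imaginary quadratic field, of discriminant $-d_E$. Fix a prime $\ell>\max(d_E,\,n(2n+1)+1)$ which splits in $E$, and fix $\iota:\bbC\simeq\overline\bbQ_\ell$. Write $\Gal_E$ for the absolute Galois group of $E$. We call a continuous representation $r:\Gal_E\to GL_d(\overline\bbQ_\ell)$ \emph{small} if every eigenvalue of every $r(g)$ lies in the group
$$
S=\{x\in\overline\bbQ_\ell:\ |x-1|\le|\ell|\}.
$$
This group is torsion-free.

\begin{Lem}\label{open}
Let $r_0$ be small, of dimension $d\le N$. There is $\epsilon>0$ with the following property. Every continuous $r$ of dimension $d$ with $\sup_g|\tr r(g)-\tr r_0(g)|\le\epsilon$ is small, and it is irreducible if $r_0$ is.
\end{Lem}
\begin{proof}
The roots of a monic polynomial $P$ of degree $d$ lie in $S$ if and only if $\ell^{-d}P(1+\ell X)$ has integral coefficients. Take $\epsilon\le|\ell|^d$. Since $\ell>d$, Newton's identities show that the characteristic polynomials of $r(g)$ and $r_0(g)$ are congruent modulo $\ell^d$. So $r$ is small. Finally, $r$ is irreducible if and only if $\det(\tr r(g_ig_j))\ne0$ for some $g_1,\dots,g_{d^2}$, and this is an open condition.
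\end{proof}

We apply the lemma in families. Let $\mathcal T:\Gal_E\to\cO(\mathcal V)$ be a continuous pseudocharacter with values in the functions on an affinoid $\mathcal V$. Its image is compact, so it is covered by finitely many balls of radius $\epsilon$. Therefore each $z_0\in\mathcal V$ has an affinoid neighborhood on which $|\mathcal T(g)(z)-\mathcal T(g)(z_0)|\le\epsilon$ for all $g$ simultaneously.

\begin{Lem}\label{newform}
There is a cuspidal newform $f$ without complex multiplication, of weight at least $2$ and level dividing $d_E$, whose $\ell$-adic representation $r_f$ has small restriction to $\Gal_E$.
\end{Lem}
\begin{proof}
Take an unramified algebraic Hecke character $\kappa$ of $E$ with $\kappa((\alpha))=\alpha^M$ and $M>0$. After replacing $\kappa$ by a power, we may assume that its $\ell$-adic character is small. The theta series of $\kappa$ is a newform of weight $M+1$ and level $d_E$, and its Galois representation is small on $\Gal_E$. Since $\ell$ splits, it has an $\ell$-stabilization of slope $M$. This gives a point $z_0$ on the eigencurve of tame level $d_E$ \cite{CM, Buzzard}.

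The eigencurve is equidimensional of dimension one and locally finite over weight space, and it carries a continuous pseudocharacter interpolating the Galois representations. Hence every neighborhood of $z_0$ contains a point of slope $M$ and of integer weight $k'>2M+2$. Such a point is classical, of level $\Gamma_1(d_E)\cap\Gamma_0(\ell)$ in $SL_2(\bbZ)$ \cite{Coleman}. By Lemma \ref{open} we may choose it with small restriction to $\Gal_E$.

A form which is new at $\ell$ has slope $(k'-2)/2$. An Eisenstein series has slope $0$ or $k'-1$. A stabilization of a form with complex multiplication and level prime to $\ell$ has slope $0$, $(k'-1)/2$ or $k'-1$. Since $0<M<(k'-2)/2$, the newform attached to our point has the required properties.
\end{proof}

Let $\cH'$ be the unitary group over $\bbQ$ of the standard positive definite Hermitian form on $E^N$. As $N$ is odd, $\cH'(\bbQ_p)\simeq\cH(\bbQ_p)$ for every prime $p$. We need three known results.

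\begin{itemize}
\item[(A)] \emph{Transfer} (\cite[Theorem 1.7.1]{KMSW}, \cite[\S2]{CZ}). Every automorphic representation of $\cH'$ has a base change to $GL_N(\bbA_E)$. If this is cuspidal, it is conjugate orthogonal and agrees with local base change at all places. Conversely, let $\Pi$ be a cuspidal parameter satisfying Definition \ref{level}(a) and unramified outside $d_E$. Then $\Pi$ is the base change of an automorphic representation of $\cH'$ which is unramified outside $d_E$.

\item[(B)] \emph{Galois representations} (\cite{CH}, \cite[Theorems 1.1 and 1.2]{Caraiani}). An automorphic representation of $\cH'$ with infinitesimal character $k$ has a semisimple $N$-dimensional representation $r$ of $\Gal_E$. As $N$ is odd, we can normalize $r$ so that its Frobenius eigenvalues are the images under $\iota$ of the Satake parameters of the base change $\Pi$. Its Hodge--Tate weights at a place above $\ell$ are the $k_j$, up to a common sign. If $r$ is irreducible, then $\Pi$ is cuspidal. In that case $\Pi$ is tempered at all finite places, and it corresponds to $r$ under the local Langlands correspondence at all $w\nmid\ell$.

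\item[(C)] \emph{Eigenvarieties} (\cite[Theorem 7.3.1 and \S7.5]{BC}). Fix a tame level for $\cH'$. There is a reduced rigid space $\mathcal X$, equidimensional of dimension $N$, with a set $Z$ of classical points. These come from the automorphic representations of that tame level which are unramified at $\ell$, and each such representation gives at least one point. Every point of $Z$ has a basis of affinoid neighborhoods in which $Z$ is Zariski dense. The infinitesimal characters $k(z)$ are interpolated by an analytic map from $\mathcal X$ to affine $N$-space with discrete fibers. The traces of the representations $r_z$ are interpolated by a continuous pseudocharacter. Finally, there are invertible analytic functions $b_1,\dots,b_N$ on $\mathcal X$ such that, under $\iota$, the Satake parameter of $z\in Z$ at a suitable place above $\ell$ is $(b_j(z)\ell^{k_j(z)})_j$.
\end{itemize}

\begin{Thm}\label{general}
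There is a Zariski dense set of weights $k\in\bbZ^N$ for each of which there is a cuspidal parameter $\Pi$ of weight $k$ and level $\mathfrak d$ with the following properties.
\begin{itemize}
\item[(i)] The Zariski closure of the image of its $\ell$-adic representation contains $SL_N$.
\item[(ii)] The element $x_p(\Pi)$ is zero-free for every prime $p\nmid d_E$.
\end{itemize}
The descent of $\Pi$ gives cuspidal realizations of $\pi(k)$ for $\Gamma(\mathfrak d)$ and for $\Gamma_1(\mathfrak d)$ with no vanishing coefficients.
\end{Thm}
\begin{proof}
Let $f$ be as in Lemma \ref{newform}, with unitary automorphic representation $\pi_f$ and central character $\omega$. By Newton and Thorne \cite{NT}, $\Sym^{2n}\pi_f\otimes\omega^{-n}$ is a cuspidal representation of $GL_N(\bbA_\bbQ)$. It is self-dual with trivial central character. Its base change $\Pi_0$ to $E$ is cuspidal because $N$ is odd \cite{AC}. So $\Pi_0$ is a cuspidal parameter. It satisfies Definition \ref{level}(a) and is unramified outside $d_E$. Its Galois representation
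$$
r_0=\bigl(\Sym^{2n}r_f\otimes(\det r_f)^{-n}\bigr)\big|_{\Gal_E}
$$
is small. It is irreducible, since the Zariski closure of $r_f(\Gal_E)$ contains $SL_2$ \cite{Ribet}.

By (A) and (C), $\Pi_0$ gives a classical point $z_0$ on an eigenvariety whose tame level is hyperspecial outside $d_E$. By Lemma \ref{open}, $z_0$ has an affinoid neighborhood $\mathcal V$ such that $r_z$ is small and irreducible for all $z\in Z\cap\mathcal V$. We may also assume that each $|b_j|$ is constant on $\mathcal V$, and that $Z\cap\mathcal V$ is Zariski dense in $\mathcal V$. A space of dimension $N$ cannot map with discrete fibers into a hypersurface of affine $N$-space. Hence the weights $k(z)$, $z\in Z\cap\mathcal V$, are Zariski dense, and they remain so after we discard those on finitely many affine hyperplanes. Let $z\in Z\cap\mathcal V$, and let $\Pi$ be the corresponding base change. By (A) and (B), $\Pi$ is a cuspidal parameter, tempered at all finite places and unramified outside $d_E$.

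\emph{The level.} Let $w$ lie above a prime $p\mid d_E$. The eigenvalues of inertia at $w$ are roots of unity and lie in $S$, so they equal $1$. Hence $\Pi_w$ is a subquotient of an unramified principal series. The residue field at $w$ has $p$ elements, and $p\notin S$ because $1<p<\ell$. So no two Frobenius eigenvalues have ratio $p$, and the principal series is irreducible. Thus $\Pi$ is unramified everywhere, and it has level $\mathfrak d$.

\emph{Proof of (ii).} For $p\nmid\ell d_E$ the coordinates of $\iota x_p(\Pi)$ are eigenvalues of a Frobenius element of $\Gal_E$, so Lemma \ref{ladic} applies. At the split prime $\ell$ the coordinates have valuations $k_j(z)+c_j$, with constants $c_j$. These are distinct unless $k(z)$ lies on one of finitely many affine hyperplanes. Outside these hyperplanes Lemma \ref{elementary}(i) applies.

\emph{Proof of (i).} Let $\mathcal M$ be the Zariski closure of the image of $r_z$. The eigenvalues of each $r_z(g)$ generate a torsion-free group, so the Zariski closure of the group generated by $r_z(g)$ is connected. Hence $\mathcal M$ is connected. As it acts irreducibly, it is reductive with scalar center, and its derived group $\mathcal M'$ acts irreducibly. Up to conjugacy, $SL_N$ has only finitely many connected semisimple subgroups. If $\mathcal M'\ne SL_N$, then $\mathcal M'$ has rank less than $N-1$, because a proper connected reductive subgroup of $SL_N$ of full rank is a Levi subgroup and acts reducibly. By Sen's theorem \cite{Sen}, the Lie algebra of $\mathcal M$ contains, after extension of scalars, a semisimple element whose eigenvalues are the Hodge--Tate weights. So $\mathcal M'\ne SL_N$ forces $k(z)$ onto one of finitely many hyperplanes, which we discard.

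The last assertion follows from Proposition \ref{criterion}.
\end{proof}

The representation $\pi(k)$ determines the differences $k_i-k_j$. So infinitely many discrete series occur in Theorem \ref{general}, and Theorem \ref{intro-general} follows.

\section{Applications}\label{app}

We first consider Poincar\'e series, for general $F$. Let $\pi$ be an integrable discrete series of $G$, with formal degree $d(\pi)$. For $h,h'$ in its Harish-Chandra module put
$$
c_{h,h'}(g)=(\pi(g)h,h'),\qquad\Phi_{h,h'}(g)=\int_Uc_{h,h'}(ug)\overline{\chi(u)}\,du.
$$
By \cite[Sections 2 and 5]{Muic}, $\Phi_{h,h'}$ is smooth and its absolute value is integrable on $U\backslash G$. Moreover, the series
$$
P_{h,h'}(g)=\sum_{\gamma\in\Gamma\cap U\backslash\Gamma}\Phi_{h,h'}(\gamma g)
$$
converges absolutely, locally uniformly and in $L^1(\Gamma\backslash G)$ to an automorphic form. In the notation of \cite{Muic} it is $W^\Gamma_{(\chi,U)}(\cF^{loc}_{(\chi,U)}(c_{h,h'}))$.

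\begin{Thm}\label{poincare}
Let $(\Gamma,U)$ be a pair whose level is divisible by $\fm_0$. Let $\chi$ be a generic character of $U$ trivial on $\Gamma\cap U$, and let $\pi$ be large and integrable. Then the functions $\Phi_{h,h'}$ are not all zero, and $P_{h,h'}\neq0$ whenever $\Phi_{h,h'}\ne0$.
\end{Thm}
\begin{proof}
Let $h\mapsto\varphi_h$ be the realization of Theorem \ref{main}(i). The cusp forms $\varphi_h$ are bounded, and the realization extends to an embedding of $\pi$ in $L^2(\Gamma\backslash G)$. Schur orthogonality gives
$$
\int_G\overline{c_{h,h'}(g)}\,\varphi_h(xg)\,dg=\frac{\|h\|^2}{d(\pi)}\,\varphi_{h'}(x),\qquad x\in G.
$$
We unfold, and then use this identity integrated against $\overline\chi$ over $\Gamma\cap U\backslash U$:
\begin{align*}
\int_{\Gamma\backslash G}P_{h,h'}\,\overline{\varphi_h}
&=\int_{U\backslash G}\Phi_{h,h'}\,\overline{\cF_{(\chi,U)}(\varphi_h)}
=\int_Gc_{h,h'}\,\overline{\cF_{(\chi,U)}(\varphi_h)}\\
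&=\frac{\|h\|^2}{d(\pi)}\,\overline{\cF_{(\chi,U)}(\varphi_{h'})(1)}.
\end{align*}
All the integrals converge absolutely. By the proof of Proposition \ref{criterion}, there is $h_0$ with $\cF_{(\chi,U)}(\varphi_{h_0})(1)\ne0$. Thus $P_{h,h_0}\ne0$, and hence $\Phi_{h,h_0}\neq0$, for every $h\ne0$.

It remains to see that $\Phi_{h,h'}$ is always a multiple of $\Phi_{h,h_0}$. Choose $\alpha\in C_c^\infty(G)$ with $\pi(\alpha)h=h$, and let $C$ be its support. Then
$$
|\Phi_{h,h'}(g)|\le\int_{U\backslash G}|\Phi_{h,h'}(x)|\int_U|\alpha(g^{-1}ux)|\,du\,dx .
$$
The inner integral is at most $\|\alpha\|_\infty\operatorname{vol}(U\cap gCC^{-1}g^{-1})$, which is bounded by a power of the norm of $g$. So, for each $h'$, the map $h\mapsto\Phi_{h,h'}$ intertwines the Harish-Chandra module of $\pi$ with $\chi$-Whittaker functions of moderate growth. Such maps form a space of dimension at most one \cite{Shalika, Wallach}.
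\end{proof}

We end with the example announced in the introduction. For comparison, the non-vanishing of all coefficients of the symmetric powers of $\Delta$ on $SL_N(\bbZ)$ is equivalent to Lehmer's conjecture \cite[Corollary 5.46]{Zigzag}.

\begin{Thm}\label{delta}
Let $E=\bbQ(\sqrt{-1})$, and let $\Pi$ be the base change to $E$ of $\Sym^{2n}\pi_\Delta$, where $\Delta=\sum\tau(m)q^m$. The descent of $\Pi$ gives cuspidal realizations of $\pi(k)$, $k=11\cdot(n,n-1,\dots,-n)$, for $\Gamma(2)$ and for $\Gamma_1(2)$ with no vanishing coefficients.
\end{Thm}
\begin{proof}
As in the proof of Theorem \ref{general}, $\Pi$ is a cuspidal parameter. It is everywhere unramified, and it is tempered by Deligne's bound. So it has weight $k$ and level $2$. For an odd prime $p$, let $q_p$ be the ratio of the roots of $X^2-\tau(p)X+p^{11}$. If $p$ splits, then $x_p(\Pi)=(q_p^n,\dots,q_p^{-n})$, which is a scalar multiple of $q_p^\rho$. If $p$ is inert, then $x_p(\Pi)=(q_p^2)^\rho$. By Lemma \ref{elementary}(ii) these are zero-free unless $q_p$ is a root of unity.

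In the remaining case $\tau(p)^2/p^{11}=2+q_p+q_p^{-1}$ is an integer between $0$ and $4$. As $p$ is odd, either $\tau(p)=0$, or $p=3$ and $\tau(3)^2=3^{12}$. The latter is false, since $\tau(3)=252$. The classical congruence $\tau(p)\equiv1+p^{11}\pmod4$ then shows that $p$ is inert. Since $q_p=-1$, the element $x_p(\Pi)$ is the identity, which is zero-free. Now apply Proposition \ref{criterion}.
\end{proof}

\section{Appendix: A Remark on the Iwasawa Decomposition}

We include a proof of the following fact so as to cover wild ramification.

\begin{Lem}\label{iwasawa}
For every finite place $v$, the group $K_v$ acts transitively on the Borel subgroups of $\cH$ defined over $F_v$.
\end{Lem}
\begin{proof}
The split case is the Iwasawa decomposition of $GL_N$. Let $v$ be non-split, and let $\mathfrak o$ be the ring of integers of $F_v$. Let $\mathcal L$ be a unimodular Hermitian $\cO_v$-lattice of odd rank, and let $e\in\mathcal L$ be primitive and isotropic. We claim that there is an isotropic $f\in\mathcal L$ with $(e,f)=1$.

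Choose any $f_0\in\mathcal L$ with $(e,f_0)=1$. The orthogonal complement $\mathcal L'$ of $e$ and $f_0$ is unimodular of odd rank. For $y\in\mathcal L'$ and $a\in\cO_v$, the vector $f=f_0+y+ae$ satisfies
$$
(e,f)=1,\qquad(f,f)=(f_0,f_0)+(y,y)+\Tr a.
$$
This proves the claim if $\Tr\cO_v=\mathfrak o$. Otherwise $v$ is ramified of residue characteristic $2$. The reduction of $\mathcal L'$ is then a non-degenerate symmetric bilinear space of odd dimension, so it is not alternating. Hence $(y_0,y_0)$ is a unit for some $y_0\in\mathcal L'$. The norm induces an additive map $\cO_v\to\mathfrak o/\Tr\cO_v$. It is surjective, because the norm of a uniformizer is a uniformizer and squaring is bijective on the residue field. So a suitable multiple $y$ of $y_0$ and a suitable $a$ make $f$ isotropic.

Apply the claim $n$ times to $\cO_v^N$, along a given maximal isotropic flag. We obtain a basis adapted to the flag whose Gram matrix is antidiagonal, with entries $1$ apart from a unit in the middle. Comparing determinants shows that this unit is the norm of a unit, so we can rescale it to $1$. The change of basis lies in $K_v$ and carries the standard flag to the given one.
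\end{proof}

\end{document}
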